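\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{mainthm}[theo]{Main Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Chat{\hat{\mathbb C}}
\def\D{\mathbb{D}}
\def\HH{\mathbb{H}}
\def\cF{\mathcal{F}}
\def\Npcf{\mathcal{N}_{\mathrm{pcf}}}
\def\Npcm{\mathcal{N}_{\mathrm{pcm}}}

\subjclass[2020]{30D05, 37F10}
\keywords{Newton's method, parabolic surgery, postcritically minimal}

\begin{document}
\title[Postcritically minimal Newton maps by counting]{A counting proof of the characterization of postcritically minimal Newton maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mamayusupov showed that Ha\"issinsky's parabolic surgery induces a canonical bijection between marked postcritically finite Newton maps of polynomials and postcritically minimal Newton maps of the functions $pe^q$. We give a short proof by counting. It replaces Cui's plumbing surgery by the substitution of $(1+tq)^{1/t}$ for $e^q$, and it never constructs a conjugacy between two parabolic maps.
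\end{abstract}
\maketitle

\section{Introduction}

For polynomials $p$ and $q$, Newton's method for $pe^q$ iterates the rational map $N_{pe^q}(z)=z-p/(p'+pq')$. Fix integers $d\ge3$ and $1\le n\le d$. Suppose that $\deg p=d-n$ and $\deg q=n$. Then $N_{pe^q}$ has degree $d$ exactly when the roots of $p$ are simple. In that case the roots are superattracting fixed points, and $\infty$ is a parabolic fixed point with multiplier $1$ and $n$ immediate basins.

\begin{defin}[Postcritically minimal Newton map]\label{Def:PCM}
Such a map of degree $d$ is \emph{postcritically minimal} (PCM) if its Fatou set is the union of superattracting basins and the basin of $\infty$, and:
\begin{enumerate}[(a)]
\item each critical point outside the basin of $\infty$ has a finite orbit;
\item each immediate basin of $\infty$ contains exactly one critical point, possibly multiple, and a critical orbit that enters this immediate basin enters it at that point.
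\end{enumerate}
\end{defin}

These maps are to be compared with the postcritically finite (PCF) Newton maps of polynomials. All Newton maps below have degree $d$. We prove the following theorem of Mamayusupov \cite{Ma2}.

\begin{mainthm}\label{Thm:Main}
Parabolic surgery induces a bijection from the Ha\"issinsky equivalence classes of $n$-marked PCF Newton maps of polynomials onto the affine conjugacy classes of PCM Newton maps $N_{pe^q}$ with $\deg p=d-n$ and $\deg q=n$. This bijection preserves the dynamics and embedding of Julia sets. It is unique and canonical: it sends the class of $f$ to the class of $g$ if and only if $f$ corresponds to $g$.
\end{mainthm}

Markings and the word \emph{corresponds} are explained in Definition~\ref{Def:Marking}. Briefly, $f$ corresponds to $g$ when a homeomorphism of the sphere conjugates them on their Julia sets and respects the orientation and the distinguished accesses to $\infty$. Two marked maps are \emph{Ha\"issinsky equivalent} when parabolic surgery turns them into affinely conjugate maps. The surgery is due to Ha\"issinsky \cite{Ha1}, and it was adapted to Newton maps in \cite{Ma1}.

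\begin{theo}[Parabolic surgery {\cite[Main Theorem 1.4]{Ma1}}]\label{Thm:Surgery}
For each $n$-marked PCF Newton map $f$ there are a PCM Newton map $g$ with $\deg q=n$ and an orientation preserving homeomorphism $\phi$ of $\Chat$ fixing $\infty$ with the following properties. It maps $J(f)$ onto $J(g)$, satisfies $\phi\circ f=g\circ\phi$ outside the marked immediate basins, and carries the marked accesses of $f$ onto the dynamical accesses of $g$.
\end{theo}

Theorem~\ref{Thm:Surgery} defines the mapping and the equivalence relation that the Main Theorem is about. It says nothing about injectivity or surjectivity, and we take it as given, as \cite{Ma2} does. Everything else that we quote is classical.

The hard part is surjectivity. In \cite{Ma2}, a PCM map is opened up by Cui's plumbing theorem (see \cite{CT}), made postcritically finite, and closed again by parabolic surgery. The outcome is then identified with the original map. This takes a topological conjugacy between parabolic maps, a local quasiconformal conjugacy at the parabolic point, and an interpolation and lifting argument.

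We count instead. Each map has a \emph{size}, the number of points needed to record its critical orbit relations. Surgery preserves size and is injective (Theorem~\ref{Thm:Inj}). It therefore suffices to show that there are finitely many PCM maps of size at most $s$, and at least as many marked PCF maps. Finiteness follows from Koebe's theorem. For the inequality we replace $e^q$ by $(1+tq)^{1/t}$. The critical orbit relations form a system with as many equations as unknowns, so its isolated solutions survive for small $t>0$. We never need to know which PCF map a given PCM map leads to.

Several ideas are borrowed. Perturbations of parabolic maps that keep the critical relations were studied by Ha\"issinsky \cite{Ha2} and Kawahira \cite{Ka}. Lemma~\ref{Lem:Finite} is an elementary case of McMullen's principle that stable algebraic families are rigid \cite{Mc1}. Euler's approximation of the exponential is used dynamically in \cite{BD}, and counting arguments are familiar from the Mandelbrot set \cite{Sch}. Section~\ref{Sec:Inj} streamlines the injectivity proof of \cite{Ma2}, ending with the Thurston--Sullivan pullback argument. Part~D of Section~\ref{Sec:Surj} is the Douady--Hubbard surgery on multipliers (see \cite[Chapter 4]{BF}), which \cite{Ma2} also uses.

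\section{Dynamical properties of Newton maps}

We write $J(f)$ for the Julia set, $\deg(f,z)$ for the local degree, $\D$ for the unit disk and $\HH$ for the right half-plane. A PCF Newton map of a polynomial has $d$ superattracting fixed points, the roots, and its only other fixed point $\infty$ is repelling. The following facts are standard; see \cite[\S\S 9, 17, 19]{Mi}, and \cite[Theorem 3.9]{Mc2} for the area.

\begin{prop}\label{Prop:PCF}
The Julia set of a PCF Newton map $f$ is connected, locally connected and of zero area. The Fatou components $U$ are simply connected, and their spherical diameters tend to zero. They have Riemann maps $\rho_U:\D\to U$, continuous on $\overline\D$, such that
\begin{equation}\label{Eq:Normal}
f(\rho_U(z))=\rho_{f(U)}(z^{k_U}),\qquad k_U=\deg(f|_U).
\end{equation}
\end{prop}

An \emph{access} to $\infty$ in a simply connected Fatou component is a homotopy class of curves in it that land at $\infty$. Two such curves are in the same access if and only if their preimages under a Riemann map land at the same point of $\partial\D$ \cite[Correspondence Theorem]{BFJK}. In an immediate basin of $\infty$ of a PCM map, the forward iterates of an arc from a point to its image form a curve landing at $\infty$. Its class is the \emph{dynamical access}.

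\begin{defin}[Marking and correspondence]\label{Def:Marking}
An \emph{$n$-marking} of a PCF Newton map $f$ selects the immediate basins of $n$ roots and one fixed internal ray in each of them. These rays land at $\infty$ and define the \emph{marked accesses}. The marked map $f$ \emph{corresponds} to a PCM map $g$ if some orientation preserving homeomorphism of $\Chat$ maps $J(f)$ onto $J(g)$, conjugates $f$ to $g$ there, and carries the marked accesses onto the dynamical accesses.
\end{defin}

Let $\Npcf$ be the set of $n$-marked PCF Newton maps up to affine conjugacy respecting the marked rays. Let $\Npcm$ be the set of PCM maps up to affine conjugacy. For each class in $\Npcf$ choose one result of parabolic surgery. This defines a mapping
\[
\cF:\Npcf\to\Npcm
\]
such that every class corresponds to its image.

Next we recall how an immediate basin captures a critical point.

\begin{prop}[{\cite[Lemma 8.5 and Theorem 10.15]{Mi}}]\label{Prop:Linear}
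Let $U$ be an immediate basin of a fixed point $b$ of a rational map $f$ of degree at least two, with multiplier $\lambda\in(0,1]$. There is a critical point $c\in U$ with the following property.
\begin{enumerate}[(a)]
\item If $\lambda<1$, there is an embedding $\psi:\overline\D\to U$, conformal on $\D$, with $f(\psi(w))=\psi(\lambda w)$, $\psi(0)=b$ and $\psi(1)=c$.
\item If $\lambda=1$, there is a univalent map $\Psi:\HH\to U$ with $f(\Psi(w))=\Psi(w+1)$ and $\Psi(1)=f(c)$.
\end{enumerate}
In both cases the orbit of $f(c)$ is infinite and contains no critical point.
\end{prop}

In case (a) we put $D_0=\psi(\sqrt\lambda\,\D)$ and let $D_m$ be the component of $f^{\circ(-m)}(D_0)$ containing $b$. Then $D_m\Subset D_{m+1}$, these domains exhaust $U$, and $f:D_{m+1}\to D_m$ is proper. Also $f(c)\in D_0$ and $\psi(\overline\D)\subset D_1$. If $c$ is the only critical point in $D_m$, then $D_1,\dots,D_m$ are simply connected, by the Riemann--Hurwitz formula.

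\begin{defin}[Skeleton and size]
A \emph{skeleton} of a rational map $f$ fixing $\infty$ is a pair of finite sets $(X,C)$ such that $X$ contains $\infty$ and all critical points, $C$ consists of $n$ critical points, and $f(X\setminus C)\subset X$. Suppose that $n$ invariant Fatou components are distinguished. A skeleton is \emph{tight} if each of them meets $X$ in exactly one point and this point is in $C$. The \emph{size} of $f$ is the least value of $\#X$ among tight skeletons.
\end{defin}

For a marked PCF map we distinguish the marked immediate basins, and for a PCM map the immediate basins of $\infty$. Tight skeletons exist by \eqref{Eq:Normal} and by Definition~\ref{Def:PCM}, respectively. The smallest one consists of $\infty$ and the critical orbits, each stopped when it reaches a distinguished component. We write $\Npcf^s$ and $\Npcm^s$ for the sets of classes of size at most $s$.

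\begin{lemma}\label{Lem:Size}
The mapping $\cF$ preserves size.
\end{lemma}

\begin{proof}
Let $f,g,\phi$ be as in Theorem~\ref{Thm:Surgery}. Since $\phi$ matches the accesses, it matches the distinguished components. Let $Y$ be the complement of their union for $f$. A point of $Y$ is critical if and only if $f|_Y$ is not locally injective there. This is clear at Fatou points, and it holds at Julia points because $J(f)$ is perfect and completely invariant. The same is true for $g$ on $\phi(Y)$. So $\phi$ matches the critical orbits for as long as they stay in $Y$. Each of the two smallest tight skeletons has exactly $n$ points in the distinguished components, so the sizes agree.
\end{proof}

\begin{lemma}\label{Lem:Free}
Suppose that $f$ has a skeleton $(X,C)$, tight or not, and $n$ distinct immediate basins as in Proposition~\ref{Prop:Linear}. Then the $n$ critical points supplied by that proposition are the points of $C$.
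\end{lemma}

\begin{proof}
The orbit of a point of $X\setminus C$ either stays in the finite set $X$ or later meets a critical point. So all $n$ of these points lie in $C$.
\end{proof}

\section{An algebraic perturbation}\label{Sec:Family}

Let $p$ be monic of degree $d-n$ with simple roots, and let $q$ have degree $n$ with $q(0)=0$. The pair $(p,q)$ has $d$ free coefficients. Define $N_t$ by
\begin{equation}\label{Eq:Family}
\frac1{z-N_t(z)}=\frac{p'}{p}+\frac{q'}{1+tq}.
\end{equation}
Thus $N_0=N_{pe^q}$, and for $t\neq0$ we get the Newton map of $p\,(1+tq)^{1/t}$. Clearing denominators writes $N_t$ as a quotient of polynomials of degrees at most $d$ and $d-1$. At $t=0$ they are coprime and have exactly these degrees. So near $t=0$ we have a holomorphic family, in $(t,p,q)$, of rational maps of degree $d$ that fix $\infty$.

The residues in \eqref{Eq:Family} give the multipliers of the finite fixed points. The roots of $p$ are superattracting. For small $t\neq0$, the $n$ roots of $1+tq$ are distinct fixed points of multiplier $1-t$, and they tend to $\infty$ as $t\to0$.

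Now let $g$ be a PCM map with smallest tight skeleton $(X,C)$, and fix $c_1\in C$. After an affine conjugation, $g(c_1)=0$ and $g(0)=1$. We take as unknowns a pair $(p,q)$ as above and distinct points $z_x\in\C$, one for each $x\in X\setminus\{\infty\}$, and we set $z_\infty=\infty$. For $x$ ranging over $X\setminus\{\infty\}$, consider the system
\begin{equation}\label{Eq:System}
\begin{cases}
N_t(z_x)=z_{g(x)} & \text{if } x\notin C,\\
N_t^{(i)}(z_x)=0 & \text{if } 1\le i<\deg(g,x),\\
N_t(z_{c_1})=0,\quad N_t(0)=1.
\end{cases}
\end{equation}
Here $N_t^{(i)}$ is the $i$-th derivative, and the equations with $g(x)=\infty$ are read in the coordinate $1/z$ on the target. The map $g$, with $z_x=x$, is a solution for $t=0$, which we call the \emph{base solution}. In any solution the second line accounts for all $2d-2$ critical points. Hence the points $z_x$ with $x\in X$, and those with $x\in C$, form a skeleton of $N_t$.

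\begin{lemma}\label{Lem:Square}
Near the base solution, \eqref{Eq:System} is equivalent to a holomorphic system with parameter $t$ that has as many equations as unknowns.
\end{lemma}

\begin{proof}
Put $\ell=\#X-1$. There are $d+\ell$ unknowns and $(\ell-n)+(2d-2)+2$ equations. The $d-n$ finite fixed points of $g$ are critical and lie in $X\setminus C$. For such a point $x$, the equation $N_t(z_x)=z_x$ forces $p(z_x)=0$, because $1+tq(z_x)$ is close to $1$. So the equation $N_t'(z_x)=0$ is redundant. Dropping these $d-n$ equations leaves $d+\ell$.
\end{proof}

\section{Injectivity of parabolic surgery}\label{Sec:Inj}

\begin{theo}[Injectivity]\label{Thm:Inj}
Marked PCF maps $f$ and $\tilde f$ that correspond to the same PCM map define the same element of $\Npcf$. In particular, $\cF$ is injective.
\end{theo}

We need one fact from plane topology.

\begin{lemma}\label{Lem:Theta}
Let $V,W$ be Fatou components of a PCF Newton map, and let $\alpha,\alpha'$ be orientation preserving self-coverings of $\partial\D$. If $\rho_V\circ\alpha=\rho_W\circ\alpha'$, then $V=W$ and $\alpha=\alpha'$.
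\end{lemma}

\begin{proof}
Suppose not. Then there is a short arc $I\subset\partial\D$, on which $\alpha$ and $\alpha'$ are injective, such that the open sector of $V$ over $\alpha(I)$ and the open sector of $W$ over $\alpha'(I)$ are disjoint. A Riemann map is not constant on any boundary arc, so we can pick three distinct points of $\rho_V(\alpha(I))$. Join them by a tripod in each sector, using the same three parameters in $I$. We obtain two vertices connected by three otherwise disjoint arcs, which leave both vertices in the same cyclic order. On the sphere these two orders must be opposite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Inj}]
Composing one of the given homeomorphisms with the inverse of the other, we get an orientation preserving homeomorphism $h$ of $\Chat$. It conjugates $f$ to $\tilde f$ on the Julia sets and matches the marked accesses.

Let $U$ be a Fatou component of $f$. Prime ends are invariant under homeomorphisms of the sphere, so $\rho_{h(U)}^{-1}\circ h\circ\rho_U$ extends to $\overline\D$ and induces an orientation preserving homeomorphism $h_U$ of $\partial\D$. Evaluating $h\circ f=\tilde f\circ h$ at $\rho_U(z)$ with $|z|=1$ gives
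\[
\rho_{h(f(U))}\bigl(h_{f(U)}(z^{k_U})\bigr)=\rho_{\tilde f(h(U))}\bigl(h_U(z)^{k_{h(U)}}\bigr).
\]
By Lemma~\ref{Lem:Theta} and a comparison of degrees,
\begin{equation}\label{Eq:Circle}
h(f(U))=\tilde f(h(U)),\qquad k_{h(U)}=k_U,\qquad h_{f(U)}(z^{k_U})=h_U(z)^{k_U}.
\end{equation}
If $U$ is periodic, then $h_U$ commutes with a power map of degree at least two, so it is a rotation. Since every component is eventually periodic, \eqref{Eq:Circle} shows that every $h_U$ is a rotation.

Redefine $h$ in each $U$ as $\rho_{h(U)}\circ h_U\circ\rho_U^{-1}$, with the rotation $h_U$ now acting on $\D$. This changes neither the boundary values nor the set $h(U)$. The diameters of these sets tend to zero, so the new $h$ is still a homeomorphism. It is conformal on the Fatou set, and by \eqref{Eq:Circle} it conjugates $f$ to $\tilde f$ everywhere. It maps marked rays onto marked rays, because the rotations match the points of $\partial\D$ that represent marked accesses.

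It remains to show that $h$ is affine. Let $E$ be the union of the postcritical set of $f$ and the disks $\rho_U(\frac12\overline\D)$ with $U$ periodic. Then $f(E)\subset E$. As $h$ is conformal near these disks and the rest of $E$ is finite, $h$ is isotopic relative to $E$ to a quasiconformal map $h_0$. Lifting the isotopy repeatedly gives homeomorphisms $h_m$ with
\[
\tilde f\circ h_{m+1}=h_m\circ f,\qquad h_m=h\ \text{ on } f^{\circ(-m)}(E).
\]
They all have the same maximal dilatation. The sets $f^{\circ(-m)}(E)$ increase, and their union contains the Fatou set, which is dense. By compactness, $h$ is quasiconformal. Since $J(f)$ has zero area, $h$ is a M\"obius map. It fixes $\infty$, the only fixed point in either Julia set.
\end{proof}

\section{Surjectivity of parabolic surgery}\label{Sec:Surj}

\begin{theo}[Surjectivity]\label{Thm:Surj}
For each $s$, the set $\Npcm^s$ is finite and $\#\Npcm^s\le\#\Npcf^s$. Consequently $\cF$ is surjective.
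\end{theo}

The comparison passes through an intermediate class. For $0<\lambda<1$, a \emph{$\lambda$-map} is a rational map of degree $d$ with the following properties. It fixes $\infty$, and in $\C$ it has $d-n$ superattracting fixed points and $n$ fixed points of multiplier $\lambda$. It also has a tight skeleton when the immediate basins of these $n$ points are distinguished.

Part~A proves finiteness. Parts~B and~C perturb distinct PCM maps to distinct $\lambda$-maps. Part~D turns distinct $\lambda$-maps into distinct marked PCF maps.

\subsection*{Part A - Finiteness}

\begin{lemma}\label{Lem:Finite}
For $t=0$ the system \eqref{Eq:System} has finitely many solutions. The set $\Npcm^s$ is finite.
\end{lemma}

\begin{proof}
The solutions form a quasi-affine algebraic set $Z$. For each of them, $N_0$ has a skeleton and $n$ parabolic immediate basins. By Lemma~\ref{Lem:Free},
\[
w_i:=N_0^{\circ i}(z_{c_1})=\Psi(i)\qquad(i\ge1)
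\]
for a univalent function $\Psi:\HH\to\C$ with $\Psi(1)=0$ and $\Psi(2)=1$. By Koebe's distortion theorem such functions form a compact family. So each $w_i$ is a bounded regular function on $Z$. By Chevalley's theorem, the image of a regular function is finite or cofinite in $\C$. Hence each $w_i$ takes finitely many values.

A rational map of degree $d$ is determined by its values $N_0(w_i)=w_{i+1}$ at the distinct points $w_1,\dots,w_{2d+1}$. So only finitely many maps $N_0$ occur. Each determines $(p,q)$ by \eqref{Eq:Family}. It leaves finitely many choices for the $z_x$, which lie within the first $\#X$ steps of the critical orbits. Thus $Z$ is finite.

Up to relabelling, there are only finitely many systems \eqref{Eq:System} with $\#X\le s$. Each class in $\Npcm^s$ has a representative that solves one of them.
\end{proof}

\subsection*{Part B - Perturbation}

Let $g$ and $(X,C)$ be as in Section~\ref{Sec:Family}. By Lemmas~\ref{Lem:Square} and~\ref{Lem:Finite}, the base solution is an isolated zero of a holomorphic map between spaces of equal dimension. Such a zero has positive local degree, so it persists under small perturbations of the map. Hence \eqref{Eq:System} has, for every small $t>0$, a solution that tends to the base solution as $t\to0$. Call its rational map $f_t$ and its skeleton $(X_t,C_t)$. Then $f_t\to g$ uniformly on $\Chat$, and $X_t\to X$ point by point.

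Do this for representatives of all the finitely many classes in $\Npcm^s$. \emph{For small $t$ the resulting maps are pairwise not affinely conjugate.} Indeed, suppose that two of them are conjugate for a sequence $t\to0$. The conjugacies match the critical points. On each side these converge to distinct points of $\C$, at least two in number. So a subsequence of the conjugacies converges to an affine conjugacy between the two PCM maps, a contradiction.

\subsection*{Part C - The perturbed skeleton is tight}

We must rule out that an immediate basin of $f_t$ swallows further points of $X_t$.

\begin{lemma}\label{Lem:Tight}
For small $t>0$ the skeleton $(X_t,C_t)$ is tight. Thus $f_t$ is a $(1-t)$-map of size at most $\#X$.
\end{lemma}

\begin{proof}
Put $\lambda=1-t$. Fix $x\in C$, let $V$ be the immediate basin of $g$ containing $x$, and let $c=z_x\in C_t$. By Lemma~\ref{Lem:Free}, $c$ is the critical point that Proposition~\ref{Prop:Linear}(a) supplies for one of the $n$ fixed points $b$ of multiplier $\lambda$, and no other point of $C_t$ lies in its immediate basin $U$. Let $\psi$ and $D_m$ be as defined there. The arc $I=\psi([\lambda,1])\subset D_1$ joins $f_t(c)$ to $c$. Let $T$ be the component of $f_t^{-1}(I)$ containing $c$. We first show that
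\begin{equation}\label{Eq:T}
T\cap X_t=\{c\}\quad\text{for small } t.
\end{equation}

The maps $\Psi_t(w)=\psi(\lambda^w)$ on $\HH$ omit $\infty$, $c$ and the finite poles of $f_t$. Choosing one pole, we have three omitted points with distinct limits as $t\to0$. So the $\Psi_t$ form a normal family. Any limit $\Psi$ as $t\to0$ satisfies $g(\Psi(w))=\Psi(w+1)$ and $\Psi(1)=g(x)$. It is therefore nonconstant, and by Hurwitz's theorem it omits the three limit points. Its image is a forward invariant domain, so by Montel's theorem it lies in the Fatou set of $g$, and hence in $V$.

It follows that $f_t^{\circ2}(T)\subset\Psi_t([1,2])$ stays in a compact subset of $V$ for small $t$. By uniform convergence, $g^{\circ2}(T)$ also stays in a compact set $K\subset V$. The set $T$ is then a connected subset of the Fatou set of $g$ containing $c\in V$. So it lies in the compact set $V\cap g^{\circ(-2)}(K)$. Since $X\cap V=\{x\}$ and $X_t\to X$, this proves \eqref{Eq:T}.

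For small $t$ we have $b\notin X_t$, because $b\to\infty$ while the finite points of $X_t$ stay bounded. The other points of $D_0$ have infinite orbits without critical points. Thus $X_t\cap D_0=\emptyset$. Since $f_t$ maps $X_t\cap D_{m+1}\setminus\{c\}$ into $X_t\cap D_m$, we get $X_t\cap D_1=\{c\}$.

Suppose that $X_t\cap D_m=\{c\}$ for some $m\ge1$. Then $D_m$ is simply connected, and
\[
f_t(X_t\cap D_{m+1})\subset\{c,f_t(c)\}\subset I.
\]
In particular, $I$ contains all critical values of $f_t:D_{m+1}\to D_m$. A deformation retraction of $D_m$ onto a thin disk around $I$ therefore lifts to $D_{m+1}$. Shrinking the disk shows that $D_{m+1}\cap f_t^{-1}(I)$ is connected, and so it is contained in $T$. Hence $X_t\cap D_{m+1}\subset X_t\cap T=\{c\}$. By induction, $X_t\cap U=\{c\}$.
\end{proof}

\subsection*{Part D - Back to postcritically finite maps}

\begin{lemma}\label{Lem:Center}
Fix $\lambda\in(0,1)$. To each $\lambda$-map $f$ one can assign a marked PCF Newton map $f^*$, of no larger size, so that maps with the same image in $\Npcf$ are affinely conjugate.
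\end{lemma}

\begin{proof}
Let $U$ be a distinguished component of $f$, let $c$ be its only critical point, and put $k=\deg(f,c)$. The domains $D_m$, and hence $U$, are simply connected. Each map $f:D_{m+1}\to D_m$ has degree $k$ and is branched only over $f(c)$.

The conformal conjugacy class of $f|_U$ depends only on $k$. Indeed, given a second such component with the same $k$, the conjugacy $\tilde\psi\circ\psi^{-1}:D_0\to\tilde D_0$ matches the critical values. So it lifts successively to conformal maps $D_m\to\tilde D_m$ matching the fixed points, and each lift extends the previous one.

Choose a quasiconformal homeomorphism $\tau$ of $U$ that is the identity outside a compact subset of $D_1$, is conformal on $D_0$, and sends $f(c)$ to $c$. The map $\tau\circ f:U\to U$ fixes $c$ and maps $D_1$ holomorphically into itself. Every orbit enters $D_1$, and only the step on which it enters can fail to be holomorphic. Pulling back the standard structure of $D_1$ therefore gives an invariant conformal structure of bounded dilatation. Straightening it yields a quasiconformal map $\beta:U\to\D$ with $\beta(c)=0$. It conjugates $\tau\circ f$ to a proper holomorphic map of $\D$ whose only critical point is the fixed point $0$. After a rotation this map is $z^k$.

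We make this choice once for each $k$, and transport $\beta$ by a conformal conjugacy to every other such component with the same $k$. Then
\begin{equation}\label{Eq:Beta}
\tilde\beta^{-1}\circ\beta\ \text{ is a conformal conjugacy from } f|_U \text{ to } \tilde f|_{\tilde U}\ \text{ whenever } k=\tilde k.
\end{equation}

Let $U_1,\dots,U_n$ be the distinguished components of $f$. Set $F(z)=\beta_j^{-1}(\beta_j(z)^{k_j})$ on $U_j$, and $F=f$ elsewhere. Since $F=f$ outside a compact subset of $\bigcup U_j$, the map $F$ is quasiregular of degree $d$. Let $\mu$ be the Beltrami coefficient of $\beta_j$ on $U_j$, pulled back by $f$ to the other components of the $n$ basins, and zero elsewhere. It is $F$-invariant. If $\theta$ is a quasiconformal map that integrates $\mu$ and fixes $\infty$, then $f^*=\theta\circ F\circ\theta^{-1}$ is rational.

For a tight skeleton $(X,C)$ of $f$ we have $F(X)\subset X$, so $f^*$ is PCF. Its $d+1$ fixed points are $\infty$ and $d$ superattracting points in $\C$, so all are simple. Hence $1/(z-f^*(z))$ has $d$ simple poles of residue $1$ and vanishes at $\infty$. This says that $f^*$ is the Newton map of a polynomial. The domain $\theta(U_j)$ is the immediate basin of a root, with B\"ottcher coordinate $\beta_j\circ\theta^{-1}$. We mark its ray of angle $0$. Then $(\theta(X),\theta(C))$ is a tight skeleton of $f^*$.

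Suppose that an affine map $L$ conjugates $f^*$ to $\tilde f^*$ and matches the marked rays. Then it matches the chosen B\"ottcher coordinates. After relabelling, $k_j=\tilde k_j$, and the quasiconformal map $h=\tilde\theta^{-1}\circ L\circ\theta$ equals $\tilde\beta_j^{-1}\circ\beta_j$ on $U_j$. So $h$ conjugates $f$ to $\tilde f$: on $U_j$ by \eqref{Eq:Beta}, and elsewhere because there $F=f$ and $\tilde F=\tilde f$. It is conformal on the $U_j$, and hence on the whole of the $n$ basins. Outside these basins $\mu$ and $\tilde\mu$ vanish, so $\bar\partial h=0$ almost everywhere. Thus $h$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Surj}]
By Part~A, $r=\#\Npcm^s$ is finite. For one sufficiently small $t>0$, Parts~B and~C give $r$ pairwise nonconjugate $(1-t)$-maps of size at most $s$. Part~D turns them into $r$ distinct elements of $\Npcf^s$. So $\#\Npcm^s\le\#\Npcf^s$.

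By Lemma~\ref{Lem:Size} and Theorem~\ref{Thm:Inj}, $\cF$ maps $\Npcf^s$ injectively into the finite set $\Npcm^s$. It must therefore map it onto $\Npcm^s$. Every PCM map has finite size, so $\cF$ is surjective.
\end{proof}

\section{Proof of Main Theorem~\ref{Thm:Main}}

By Theorems~\ref{Thm:Inj} and~\ref{Thm:Surj}, $\cF:\Npcf\to\Npcm$ is a bijection. Each class corresponds to its image, so the dynamics and embedding of Julia sets are preserved.

Conversely, suppose that a marked PCF map $f$ corresponds to a PCM map $g$. By surjectivity, $[g]=\cF[\tilde f]$ for some $\tilde f$. Then $f$ and $\tilde f$ both correspond to $g$, so $[f]=[\tilde f]$ by Theorem~\ref{Thm:Inj}. Thus $f$ corresponds to $g$ if and only if $\cF[f]=[g]$. This determines $\cF$ uniquely, without reference to any choices.

In particular, every result of parabolic surgery on $f$ lies in the class $\cF[f]$. So two marked maps are Ha\"issinsky equivalent if and only if they have the same image under $\cF$, that is, if and only if they define the same element of $\Npcf$. Hence $\Npcf$ is the space of Ha\"issinsky equivalence classes, and $\cF$ is the required bijection. \qed

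\end{document}
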